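# A short proof of Birkhoff genericity on curves in the space of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solan and Wieser proved that almost every point on a non-degenerate analytic curve in $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$ is Birkhoff generic for a diagonal flow with abelian horosphere. We give a short proof whose only deep inputs are Ratner's measure classification and the Kleinbock–Margulis non-divergence estimate. It uses no linearization, martingales or interval combinatorics, and it includes an elementary proof of the required lemma of P. Yang. The argument also gives equidistribution along any prescribed strictly increasing sequence of integer times.

## 1. Introduction

Let $G=\mathrm{SL}_d(\mathbb R)$, $\mathfrak g=\mathfrak{sl}_d(\mathbb R)$, $\Gamma=\mathrm{SL}_d(\mathbb Z)$ and $X=G/\Gamma$, with Haar probability measure $m_X$. For $d=m+n$ with $m,n\ge1$, put
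$$a_t=\exp(tA),\qquad A=\operatorname{diag}\big(\tfrac1m I_m,\,-\tfrac1n I_n\big).\tag{1}$$
Let $P=\{g\in G:\lim_{t\to\infty}a_tga_{-t}\text{ exists}\}$. Sending $g$ to the span of its first $m$ rows identifies $P\backslash G$ with the Grassmannian $\mathrm{Gr}(m,d)$.

Let $\varphi:[0,1]\to G$ be analytic, and let $E_s$ be the span of the first $m$ rows of $\varphi(s)$. Consider two conditions.

* **(N1)** The curve $E_s$ lies in no weakly constraining pencil. That is, for every subspace $0\ne W\subsetneq\mathbb R^d$ there is an $s$ with $\dim(E_s\cap W)<\frac md\dim W$.
* **(N2)** The curve $E_s$ lies in no proper partial flag subvariety. That is, $\varphi([0,1])\not\subset PHg$ whenever $g\in G$ and $H\subsetneq G$ is a reductive subgroup containing $\{a_t\}$.

**Theorem 1 (Solan–Wieser [SW]).** *Assume (N1) and (N2), and let $x\in X$. Then for almost every $s\in[0,1]$,*
$$\frac1T\int_0^T f(a_t\varphi(s)x)\,dt\longrightarrow\int_X f\,dm_X\qquad\text{for all }f\in C_c(X).$$

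### Previous work

Equidistribution of the whole translated curve is due to Shah [Sha] for $m=1$ and to P. Yang [Y] in general. Pointwise theorems were obtained by Chaika and Eskin [CE] for translation surfaces and by Shi [Shi] for orbits of suitable unipotent subgroups. Khalil [Kh] obtained general pointwise results along a set of averaging lengths of upper density one. Shah and Yang [SY] recently treated the complementary case of affine subspaces, using Margulis functions.

To my knowledge, [SW] contains the only previous proof of Theorem 1. Besides the theorems of Ratner and Kleinbock–Margulis, it uses:

* Yang's results in linear dynamics, which rest on Kempf's instability theory;
* a contraction estimate for "long" intervals and a martingale lemma for "short" intervals;
* a tree of intervals, to prove pointwise non-divergence;
* a second martingale argument, to prove unipotent invariance;
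* Dani–Margulis linearization, with an induction over subgroups.

### What is new

The main contribution is a simpler proof of Theorem 1. We show that, for almost every $s$, a long unipotent segment tangent to the translated curve at $a_k\varphi(s)x$ equidistributes as $k\to\infty$, with no average over time. One integration by parts then replaces the segments by their initial points in the time average.

The equidistribution of the segments comes from a single estimate, Lemma 4. Applied to the curve, it shows that typical segments expand all integer vectors. Applied to the segments, it excludes both escape of mass and concentration on singular sets.

The proof gives a little more. Let $\mathcal R$ be the countable set of isomorphism classes of nontrivial irreducible representations of $\mathrm{SL}_d$ over $\mathbb Q$. We regard each $V\in\mathcal R$ as a real vector space with a rational structure. For any traceless diagonal matrix $A$ and $a_t=\exp(tA)$, call $\varphi$ **expanding** if for every $V\in\mathcal R$ and every nonzero $v\in V$ there is an $s$ such that $\{a_t\varphi(s)v:t\ge0\}$ is unbounded.

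**Theorem 2.** *Let $A$ be any traceless real diagonal matrix, let $\varphi$ be analytic and expanding, and let $x\in X$. Let $(t_k)$ be a real sequence with $t_{k+1}-t_k\ge c>0$. Then for almost every $s\in[0,1]$,*
$$\frac1K\sum_{k=1}^K f(a_{t_k}\varphi(s)x)\longrightarrow\int_X f\,dm_X\qquad\text{for all }f\in C_c(X).$$

**Proposition 3.** *For the flow (1), conditions (N1) and (N2) imply that $\varphi$ is expanding.*

Theorem 1 follows by applying these two statements with $t_k=k$ to the function $\int_0^1 f\circ a_t\,dt$.

Theorem 2 appears to be new. It answers the question in [SW, §1.6] about sparse averages, for all strictly increasing integer sequences. It also allows non-abelian horospheres, as asked there, under the hypothesis that $\varphi$ is expanding. Proposition 3 is essentially due to Yang [Y] (see also [SW, §3.2]). We give a different, elementary proof in Section 5.

### Borrowed ideas

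Applying non-divergence in a representation, after a distortion that does not come from $G$, is an idea of [SW, §3]. So is the scale $e^{\sqrt k}$ used below. Our distortion records a vector together with its derivative, in the spirit of [BKM]. Proposition 5 is a variant of the equidistribution theorem of Dani and Margulis [DM], which is normally proved by linearization. The use of a second moment follows [CE] and [Shi].

## 2. Conventions and the two quoted theorems

For $V\in\mathcal R$, fix a $\Gamma$-invariant lattice $V_{\mathbb Z}$ of rational vectors. Identify $(V,V_{\mathbb Z})$ with $(\mathbb R^N,\mathbb Z^N)$, and use Euclidean norms on $V$ and its exterior powers. The simple Lie algebra $\mathfrak g$ acts faithfully on $V$, and $V$ has no nonzero $G$-fixed vector. Every representation over $\mathbb Q$ is a direct sum of trivial representations and members of $\mathcal R$.

Analytic functions are defined on a fixed open interval $I\supset[0,1]$. Lebesgue measure is denoted by $|\cdot|$.

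**Theorem R (Ratner [R]).** *Let $U\subset G$ be a one-parameter unipotent subgroup. Every ergodic $U$-invariant probability measure on $X$ is the $H$-invariant probability measure on a closed orbit of some closed connected subgroup $H\supset U$.*

**Theorem KM (Kleinbock–Margulis [KM]).** *Fix a finite-dimensional space $\mathcal F$ of analytic functions on $I$, integers $N\le N'$, and $\rho>0$. There are $C,\alpha>0$ with the following property. Let $M(s)$, $s\in I$, be injective $N'\times N$ matrices with entries in $\mathcal F$. Suppose that*
$$\max_{s\in[0,1]}\|M(s)w\|\ge\rho$$
*for every nonzero $w=v_1\wedge\dots\wedge v_j$ with $v_i\in\mathbb Z^N$ and $1\le j\le N$. Then for all $\varepsilon>0$,*
$$\big|\{s\in[0,1]:\|M(s)v\|<\varepsilon\text{ for some }v\in\mathbb Z^N\setminus\{0\}\}\big|\le C\varepsilon^\alpha .$$

This is the analytic case of [KM, Theorem 5.2], and we spell out the translation. That theorem gives the estimate on an interval $B$ for invertible square matrices. It requires the functions $\|M(\cdot)w\|$ to be uniformly $(C,\alpha)$-good on the $3^N$-fold dilate of $B$, with suprema on $B$ bounded below. Replacing $M$ by $(M^{\mathsf T}M)^{1/2}$ makes it square and changes none of these functions.

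The functions $\|M(\cdot)w\|^2$ all lie in one finite-dimensional space of analytic functions. By [KM, Proposition 3.4], the members of such a space are uniformly good near each point. On such a space the norms $\sup_B|\cdot|$ and $\sup_{[0,1]}|\cdot|$ are also equivalent. It remains to cover $[0,1]$ by finitely many small intervals $B$.

## 3. Almost invariant vectors and unipotent segments

For a curve $h:I\to G$ and $V\in\mathcal R$, put
$$\lambda_V(h)=\inf_{v\in V_{\mathbb Z}\setminus\{0\}}\ \max_{s\in[0,1]}\|h(s)v\|.$$
Let $\mathcal R_V\subset\mathcal R$ be the finite set of nontrivial irreducible summands of the exterior algebra of $V$.

**Lemma 4.** *Fix $V\in\mathcal R$ of dimension $N$, a finite-dimensional space $\mathcal F$ of analytic functions, and an analytic map $Y:I\to\mathfrak g$ with $Y\not\equiv0$. There are $C,\alpha>0$ with the following property. Let $h:I\to G$ have entries in $\mathcal F$, let $L\ge1$, and suppose that $\lambda_W(h)\ge L$ for all $W\in\mathcal R_V$. Then for all $R>0$,*
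$$\big|\{s\in[0,1]:\ \|h(s)v\|+L\|Y(s)h(s)v\|<R\text{ for some }v\in V_{\mathbb Z}\setminus\{0\}\}\big|\le C\,(RL^{-1/N})^\alpha .$$

*Proof.* We apply Theorem KM with $\varepsilon=RL^{-1/N}$ to the injective maps
$$M(s):V\to V\oplus V,\qquad M(s)v=L^{-1/N}\big(h(s)v,\ L\,Y(s)h(s)v\big).$$
Their entries lie in a finite-dimensional space of analytic functions that does not depend on $h$ or $L$. It remains to bound $\max_s\|M(s)w\|$ from below, uniformly in $h$, $L$ and the nonzero integer wedge $w=v_1\wedge\dots\wedge v_j$.

Suppose $j<N$. By irreducibility, $w$ is not $G$-fixed. It therefore has a nonzero component in some summand $W\in\mathcal R_V$. This component is rational with bounded denominator, so $\max_s\|h(s)w\|\gg\lambda_W(h)\ge L$. Projecting $V\oplus V$ onto its first factor gives
$$\max_s\|M(s)w\|\ge L^{-j/N}\max_s\|h(s)w\|\gg1 .$$

Suppose $j=N$. View $h(s)$ and $Y(s)$ as operators on $V$. Since $\det h(s)=1$,
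$$\|M(s)w\|\ge L^{-1}\det\big(1+L^2Y(s)^{\mathsf T}Y(s)\big)^{1/2}\ge\|Y(s)\|_{\mathrm{op}} .$$
The maximum of the right side is a positive constant. ∎

**Proposition 5.** *Let $Y\in\mathfrak g$ be nonzero and nilpotent, let $g_k\in G$, and let $L_k\to\infty$. Put $\theta_k(\tau)=\exp(\tau L_kY)g_k$. If $\lambda_V(\theta_k)\to\infty$ for every $V\in\mathcal R$, then*
$$\mu_k:=\int_0^1\delta_{\theta_k(\tau)\Gamma}\,d\tau\longrightarrow m_X .$$

*Proof.* Consider the open sets
$$\Omega_V(L,R)=\{g\Gamma:\ \|gv\|+L\|Ygv\|<R\text{ for some }v\in V_{\mathbb Z}\setminus\{0\}\}.$$
The entries of $\theta_k$ are polynomials of degree less than $d$. So for all fixed $L\ge1$ and $R>0$, Lemma 4 gives
$$\limsup_{k\to\infty}\mu_k(\Omega_V(L,R))\le C\,(RL^{-1/\dim V})^\alpha,\tag{2}$$
where $C$ and $\alpha$ depend only on $V$ and $Y$.

Take $V=\mathbb R^d$ and $L=1$, and let $R\to0$. By Mahler's criterion, the sequence $(\mu_k)$ is tight. Let $\mu$ be a subsequential limit. It is a probability measure, and it is invariant under $U=\exp(\mathbb RY)$ because $L_k\to\infty$.

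Since $\Omega_V(L,R)$ is open, the bound (2) also holds for $\mu$. Letting $L\to\infty$ shows that $\bigcap_{L\ge1}\Omega_V(L,R)$ is $\mu$-null. Taking the union over $V\in\mathcal R$ and $R\in\mathbb N$, we get $\mu(S)=0$, where
$$S=\{g\Gamma:\ Ygv=0\text{ for some }V\in\mathcal R\text{ and }v\in V_{\mathbb Z}\setminus\{0\}\}.$$
By ergodic decomposition, it now suffices to show that every ergodic $U$-invariant probability measure $\nu\ne m_X$ has $\nu(S)=1$.

By Theorem R, $\nu$ is the invariant measure on an orbit $Hg\Gamma$, with $H$ connected and $U\subset H\subsetneq G$. The group $H'=g^{-1}Hg$ contains the lattice $\Lambda=H'\cap\Gamma$, so it is unimodular. Hence it fixes a vector spanning the line $\bigwedge^{\dim H}\operatorname{Lie}(H')$ in $\bigwedge^{\dim H}\mathfrak g$. This vector is not $G$-fixed, because $\mathfrak g$ is simple. Projecting to an irreducible summand, we find $V\in\mathcal R$ with a nonzero $\Lambda$-fixed vector. The $\Lambda$-fixed subspace is defined by rational equations, so it contains some $v\in V_{\mathbb Z}\setminus\{0\}$.

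We finish as in the usual proof of the Borel density theorem. The map $hg\Gamma\mapsto hgv$, for $h\in H$, is well defined and $H$-equivariant. It sends $\nu$ to a $U$-invariant probability measure on $V$. A $U$-orbit in $V$ is polynomial, so it is either a point or tends to infinity. Poincaré recurrence therefore gives $Yhgv=0$ for $\nu$-almost every $hg\Gamma$. Thus $\nu(S)=1$. ∎

## 4. Proof of Theorem 2

The expanding property is preserved when $\varphi$ is replaced by $\varphi g$, so we may take $x=\Gamma$. Dropping finitely many terms and renumbering, we may assume $t_k\ge ck$. Shrinking $I$, we may assume that $\varphi$ is analytic near the compact interval $\overline I$. Put
$$h_k(s)=a_{t_k}\varphi(s).$$

Decompose $\varphi'\varphi^{-1}$ into eigencomponents for $\operatorname{ad}A$. Let $r$ be the largest eigenvalue whose component $Y(s)$ is not identically zero.

We have $r>0$. Otherwise $a_t\varphi'\varphi^{-1}a_{-t}$ would be uniformly bounded for $t\ge0$, and by Gronwall's inequality so would $a_t\varphi(s)\varphi(0)^{-1}a_{-t}$. Choose $v\in\mathbb R^d$ such that $\varphi(0)v$ is an eigenvector of $A$ with nonpositive eigenvalue. Then $a_t\varphi(s)v$ would be bounded for every $s$, contrary to the hypothesis.

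It follows that each $Y(s)$ is nilpotent. By analyticity, $Y(s)\ne0$ for all but finitely many $s\in[0,1]$. For some $0<\eta\le r$ we have, uniformly on $I$,
$$h_k'(s)h_k(s)^{-1}=e^{rt_k}\big(Y(s)+O(e^{-\eta t_k})\big).\tag{3}$$
Set
$$L_k=e^{\sqrt k},\qquad \varepsilon_k=L_ke^{-rt_k},\qquad \theta_{k,s}(\tau)=\exp(\tau L_kY(s))\,h_k(s).$$
Every fixed power of $L_k$ is $o(e^{\kappa t_k})$ for every $\kappa>0$. In particular $\varepsilon_k\to0$. We ignore the finitely many $k$ for which $[0,1+\varepsilon_k]\not\subset I$.

**Step 1. For almost every $s$, the segments $\theta_{k,s}$ equidistribute.**

For $W\in\mathcal R$, let $\pi_+$ be the spectral projection onto the sum of the positive eigenspaces of $A$ in $W$. Since $\varphi$ is expanding, $w\mapsto\max_s\|\pi_+\varphi(s)w\|$ is a norm on $W$. Hence $\lambda_W(h_k)\gg e^{\kappa t_k}$ for some $\kappa=\kappa(W)>0$. In particular, $\lambda_W(h_k)\ge L_k$ for large $k$.

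Fix $V\in\mathcal R$ of dimension $N$, and apply Lemma 4 to $h_k$ with $L=L_k$ and $R=k$. The resulting bounds $C(ke^{-\sqrt k/N})^\alpha$ are summable. By Borel–Cantelli, for almost every $s$ and all large $k$,
$$\|h_k(s)v\|+L_k\|Y(s)h_k(s)v\|\ge k\qquad\text{for all }v\in V_{\mathbb Z}\setminus\{0\}.$$
The two terms are the norms of the constant and linear coefficients of the polynomial $\tau\mapsto\theta_{k,s}(\tau)v$, which has degree less than $N$. All norms on the space of such polynomials are equivalent, so $\lambda_V(\theta_{k,s})\gg k$.

Since $\mathcal R$ is countable, Proposition 5 applies for almost every $s$. It gives
$$\int_0^1f(\theta_{k,s}(\tau)\Gamma)\,d\tau\longrightarrow\int_X f\,dm_X\qquad\text{for all }f\in C_c(X).\tag{4}$$

**Step 2. The segments approximate short arcs of the curve.**

Fix $s$. For $\tau\in[0,1]$, put $u(\tau)=\exp(\tau L_kY(s))$ and define $q(\tau)$ by
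$$h_k(s+\tau\varepsilon_k)=u(\tau)q(\tau)h_k(s).$$
Then $q(0)=1$. Differentiating and using (3) gives $q'=(u^{-1}\Xi u)\,q$, where
$$\Xi=L_k\big(Y(s+\tau\varepsilon_k)-Y(s)+O(e^{-\eta t_k})\big)=O(L_k^2e^{-\eta t_k}).$$
Since $Y(s)$ is nilpotent, $\|u^{\pm1}\|\ll L_k^{d-1}$. Gronwall's inequality gives $q=1+O(L_k^{2d}e^{-\eta t_k})$. Therefore, uniformly in $\tau\in[0,1]$,
$$h_k(s+\tau\varepsilon_k)\,\theta_{k,s}(\tau)^{-1}=uqu^{-1}=1+O(L_k^{4d}e^{-\eta t_k})\longrightarrow1 .$$

Now fix a real-valued $f\in C_c^\infty(X)$, and put
$$F_k(s)=f(h_k(s)\Gamma),\qquad \overline F_k(s)=\int_0^1F_k(s+\tau\varepsilon_k)\,d\tau .$$
By (4) and the uniform continuity of $f$,
$$\overline F_k(s)\longrightarrow\int_X f\,dm_X\qquad\text{for almost every }s.\tag{5}$$

**Step 3. The arcs can be replaced by their initial points.**

Let $D_k=\overline F_k-F_k$. Then $|D_k|\ll1$, and $|D_k'|\ll e^{rt_k}$ by (3). Moreover, $D_k$ has the small antiderivative
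$$\Phi_k(s)=\int_0^1\int_s^{s+\tau\varepsilon_k}F_k(\sigma)\,d\sigma\,d\tau=O(\varepsilon_k).$$
For $j\le k$, integration by parts gives
$$\Big|\int_0^1D_jD_k\,ds\Big|=\Big|\big[D_j\Phi_k\big]_0^1-\int_0^1D_j'\Phi_k\,ds\Big|\ll\varepsilon_ke^{rt_j}\le e^{\sqrt k-rc(k-j)}.$$
These integrals are also $O(1)$, so their sum over $j\le k$ is $O(\sqrt k)$. Hence
$$\int_0^1\Big(\frac1K\sum_{k\le K}D_k(s)\Big)^2ds\ll K^{-1/2}.$$

This bound is summable along $K=i^3$. So $\frac1K\sum_{k\le K}D_k\to0$ almost everywhere along the cubes. Since the $D_k$ are uniformly bounded and $(i+1)^3/i^3\to1$, the same holds along all $K$.

Together with (5), this proves the theorem for our fixed $f$. To finish, let $f$ range over a countable subset of $C_c^\infty(X)$ that is dense in $C_c(X)$ for the supremum norm. ∎

## 5. Proof of Proposition 3

We move the curve into a balanced position by a minimization in the style of Kempf and Ness [KN]. The existence of such a position for measures on Grassmannians is known in statistics [AMR], and we include a proof. In this position the proposition follows by averaging.

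**Step 1. A proper function.**

Let $Q_s$ be the $m\times d$ matrix formed by the first $m$ rows of $\varphi(s)$. For $g\in G$, put
$$\psi_s(g)=\log\det(Q_sgg^{\mathsf T}Q_s^{\mathsf T}),\qquad\Psi(g)=\int_0^1\psi_s(g)\,ds .$$
We claim that $\Psi(g)\to\infty$ as $g\to\infty$ in $G$.

Suppose instead that $g_i\to\infty$ with $\Psi(g_i)$ bounded above. Write $g_i=\omega_i\exp(\tau_iB_i)\omega_i'$. Here $\omega_i,\omega_i'\in\mathrm{SO}(d)$, $\tau_i\to\infty$, and $B_i$ is a traceless diagonal matrix of norm one with nonincreasing entries. Passing to a subsequence, assume that $\omega_i\to\omega$ and $B_i\to B=\operatorname{diag}(b_1,\dots,b_d)$.

For an $m$-element set $J$ of columns, let $\det_J$ be the corresponding minor, and put $B(J)=\sum_{j\in J}b_j$. The Cauchy–Binet formula gives
$$e^{\psi_s(g_i)}=\sum_J\det\nolimits_J(Q_s\omega_i)^2\,e^{2\tau_iB_i(J)}.\tag{6}$$

Let $\ell_j(s)$ be the rank of the first $j$ columns of $Q_s\omega$. Then $\ell_j(s)=m-\dim(E_s\cap W_j)$, where $W_j$ is the $(d-j)$-dimensional space of rows $w$ for which the first $j$ entries of $w\omega$ vanish. For each $0<j<d$, (N1) gives $\ell_j(s)>jm/d$ for some $s$. Since minors are analytic, all these inequalities hold for all but finitely many $s$.

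For such an $s$, let $J=\{j:\ell_j>\ell_{j-1}\}$. Then $\det_J(Q_s\omega)\ne0$. Using $\sum b_j=0$, $\ell_0=0$ and $\ell_d=m$, summation by parts gives
$$B(J)=\sum_{j=1}^db_j\Big(\ell_j-\ell_{j-1}-\frac md\Big)=\sum_{j=1}^{d-1}(b_j-b_{j+1})\Big(\ell_j-\frac{jm}d\Big)>0 .$$
By (6), $\liminf_i\psi_s(g_i)/\tau_i>0$ for almost every $s$. Also by (6), the functions $\psi_s(g_i)/\tau_i$ are uniformly bounded below. Fatou's lemma gives $\liminf_i\Psi(g_i)/\tau_i>0$, a contradiction.

**Step 2. Balanced position.**

By Step 1, $\Psi$ attains its minimum. The hypotheses and the conclusion of the proposition are unchanged when $\varphi$ is replaced by $\varphi g$. So we may assume that the minimum is attained at $1$. As $\Psi$ is right $\mathrm{SO}(d)$-invariant, we may also assume that $E_0$ is spanned by the first $m$ coordinate vectors.

Let $\Pi_s=Q_s^{\mathsf T}(Q_sQ_s^{\mathsf T})^{-1}Q_s$ be the orthogonal projection onto $E_s$. For every traceless symmetric matrix $B$,
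$$0=\frac{d}{d\tau}\Big|_{\tau=0}\Psi(\exp\tau B)=2\int_0^1\operatorname{tr}(\Pi_sB)\,ds .$$
Thus $\int_0^1\Pi_s\,ds$ is the scalar matrix $m/d$. The symmetric matrices
$$A_s=\tfrac1m\Pi_s-\tfrac1n(1-\Pi_s)\in\mathfrak g$$
therefore satisfy
$$A_0=A,\qquad\int_0^1A_s\,ds=0.\tag{7}$$

**Step 3. A vector that is not expanded is killed by every $A_s$.**

Suppose that $V\in\mathcal R$, that $0\ne v\in V$, and that $\{a_t\varphi(s)v:t\ge0\}$ is bounded for each $s$. Choose an inner product on $V$ for which the symmetric matrices in $\mathfrak g$ act self-adjointly. The real part of an $\mathrm{SU}(d)$-invariant Hermitian inner product on $V\otimes\mathbb C$ has this property.

For a given $s$, write $\varphi(s)=p\omega$ with $p\in P$ and $\omega\in\mathrm{SO}(d)$. Then $A_s=\omega^{-1}A\omega$, and
$$a_t\varphi(s)v=(a_tpa_{-t})\,\omega\,\exp(tA_s)v .$$
Since $a_tpa_{-t}$ converges in $G$, the vector $\exp(tA_s)v$ stays bounded for $t\ge0$. So $v$ lies in the sum of the nonpositive eigenspaces of $A_s$. It follows that $\langle A_sv,v\rangle\le0$, with equality only if $A_sv=0$.

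By (7), the continuous function $s\mapsto\langle A_sv,v\rangle$ has integral zero. Hence $A_sv=0$ for every $s$.

**Step 4. The curve lies in a proper partial flag subvariety.**

The real algebraic group
$$H=\{g\in G:\ gv=g^{\mathsf T}v=v\}$$
is stable under transposition, hence reductive. It is proper because $v$ is not $G$-fixed. Its Lie algebra $\mathfrak h$ contains every $A_s$, so $H\supset\{a_t\}$.

We use Kato's transport of projections [Ka]. The algebra $\mathfrak h$ contains $[A_s',A_s]$, and hence its scalar multiple $Z_s=[\Pi_s',\Pi_s]$. Differentiating $\Pi_s^2=\Pi_s$ gives $\Pi_s'\Pi_s+\Pi_s\Pi_s'=\Pi_s'$ and $\Pi_s\Pi_s'\Pi_s=0$. Consequently,
$$[Z_s,\Pi_s]=\Pi_s' .$$
Let $q_s\in H$ solve $q_s'=Z_sq_s$ with $q_0=1$. Then $q_s^{-1}\Pi_sq_s$ has derivative zero, so $\Pi_s=q_s\Pi_0q_s^{-1}$. Taking row spaces gives $E_s=E_0q_s^{-1}$, that is,
$$\varphi(s)\in Pq_s^{-1}\subset PH\qquad\text{for all }s .$$

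The subvariety $P\backslash PH$ has smaller dimension than $P\backslash G$. Indeed, otherwise the $\operatorname{ad}A$-invariant algebra $\mathfrak h$ would contain the whole upper right block and its transpose, and these generate $\mathfrak g$. We have contradicted (N2). This proves Proposition 3, and with it Theorem 1. ∎
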